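\documentclass[10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\trd}{trd}
\newcommand{\St}{\mathrm{St}}
\newcommand{\Z}{\mathbb Z}
\newcommand{\R}{\mathbb R}
\newcommand{\C}{\mathbb C}
\newcommand{\cH}{\mathcal H}
\newcommand{\cG}{\mathcal G}
\newcommand{\cP}{\mathcal P}
\newcommand{\bK}{\mathbf K}
\newcommand{\bk}{\mathbf k}
\newcommand{\mm}{\mathsf m}

\begin{document}

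\title{The integral Gelfand-Graev representation of $GL_N(D)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $G$ be an inner form of a general linear group over a non-archimedean local field of any residue characteristic $p$. We determine the Gelfand-Graev representation of $G$ over $\overline{\Z}[1/p]$. The part belonging to an endo-class is a direct sum of representations compactly induced from degenerate Gelfand-Graev representations of a finite group. The multiplicities are the monomial symmetric functions in the reciprocal roots of one explicit polynomial. This describes Whittaker coinvariants and Bernstein-Zelevinsky derivatives in every characteristic other than $p$. For the split group and complex coefficients it reduces to a theorem of Chan and Savin.
\end{abstract}
\maketitle

\section{Introduction}

Chan and Savin \cite{CS} showed that a simple Bernstein component of the Gelfand-Graev representation of $GL_N(F)$ is the Hecke algebra module $\cH_n\otimes_{\cH_{S_n}}\sgn$, and they deduced a description of the Bernstein-Zelevinsky derivatives. Their argument uses complex coefficients: modulo $\ell$, the Hecke algebra of a type need not describe a block. It also uses uniqueness of Whittaker models, which fails for inner forms. Here we dispense with both. We determine the Gelfand-Graev representation of every inner form over $\overline{\Z}[1/p]$, so that one isomorphism accounts for all Bernstein components and all $\ell$-modular blocks.

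\subsection{Main results}
Let $F$ be a non-archimedean local field of residue characteristic $p$, and let $D$ be a central division $F$-algebra of dimension $d^2$. Put $R=\overline{\Z}[1/p]\subset\C$. Representations are smooth and, unless we say otherwise, on $R$-modules. Let $U\subset GL_N(D)$ be the upper unitriangular group, $\psi$ a non-degenerate character of $U$, and $\cG_N=\ind_U^{GL_N(D)}\psi$.

Let $\Theta$ be an endo-class over $F$, attached to an element $\beta$, and let $E=F[\beta]$. We allow the trivial endo-class, for which $\beta=0$. Put
\[
g=\gcd(d,[E:F]),\qquad d'=d/g,\qquad r=[E:F]/g,\qquad G_m=GL_{mr}(D).
\]
Choose a maximal simple character $\theta$ of endo-class $\Theta$ in $G_m$, with its groups $H^1\subset J^1\subset J$, and a $\beta$-extension $\kappa$ of $J$, realized on a free $R$-module. Then $J/J^1\cong GL_m(\bk)$, where $\bk$ has degree $d'$ over the residue field of $E$. For a representation $\pi$ of $G_m$, let $\pi^\Theta$ be the subrepresentation generated by the $\theta$-eigenvectors. It is a direct summand (Corollary \ref{C:factor}). Let $\mathfrak R^\Theta(G_m)$ be the category of those $\pi$ with $\pi=\pi^\Theta$, and let $\bK(\pi)=\Hom_{J^1}(\kappa,\pi)$, a representation of $GL_m(\bk)$.

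For a partition $\lambda$ of $m$, let $\Gamma_\lambda$ be the Harish-Chandra product of the Gelfand-Graev representations of the groups $GL_{\lambda_j}(\bk)$, and let $\mm_\lambda$ be the monomial symmetric function. The polynomial $P_\Theta$ is defined in \eqref{E:P} below.

\begin{theorem}[Theorems \ref{T:GG} and \ref{T:all}]\label{T:main}
We have $P_\Theta(z)=\prod_{i=1}^g(1-\alpha_iz^{d'})$ with positive real numbers $\alpha_i$, and there is an isomorphism of $R[G_m]$-modules
\[
\cG_{mr}^\Theta\cong\bigoplus_{\lambda\vdash m}\ind_J^{G_m}(\kappa\otimes\Gamma_\lambda)^{\oplus\mm_\lambda(\alpha_1,\dots,\alpha_g)}.
\]
The whole of $\cG_N$ is the direct sum of the parabolically induced representations $\cG_{N_1}^{\Theta_1}\times\dots\times\cG_{N_k}^{\Theta_k}$, with the $\Theta_j$ distinct and $\sum N_j=N$.
\end{theorem}

We now define $P_\Theta$. Let $q>1$, let $t=a/b>0$ be in lowest terms, and let $f\geq1$ be an integer. Put $\epsilon_i=\lceil it\rceil-it$. Given a series $P=\sum c_nz^n$ with $c_0=1$, define $\Delta$ and $c_k'$ by
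\begin{equation}\label{E:T}
\begin{gathered}
\Delta(z^b)=\det\Big(\sum_{n\equiv i-j\ (b)}q^{tn^2/2+\epsilon_in}c_nz^n\Big)_{i,j\in\Z/b},\\
\prod_{\zeta^f=1}\Delta(\zeta w)=\sum_{k\geq0}q^{fk(ak+b-1)/2}c'_kw^{fk},
\end{gathered}
\end{equation}
and set $T_{q,t,f}P=\sum c_k'z^k$. Let $\beta=\gamma_l,\dots,\gamma_1,\gamma_0=0$ be a defining sequence for $\beta$ in the sense of \cite{BK}. Let $E_i=F[\gamma_i]$, and let $t_1>\dots>t_l$ be the jumps, normalized by the valuation of $F$ (see Section \ref{S:simple}). Let $q_i$ be the order of the residue field of $E_i$, and write $q_i=q_{i-1}^{f_i}$. Then
\begin{equation}\label{E:P}
P_\Theta=T_l\cdots T_1(1-z^d),\qquad T_i=T_{q_{i-1},\,e(E_{i-1}/F)t_i,\,f_i}.
\end{equation}

With complex coefficients Theorem \ref{T:main} takes the following form. Let $\delta\in\mathfrak R^\Theta(G_u)$ be an irreducible supercuspidal representation, and let $v$ be the length of $\bK(\delta)$. Let $\rho_n$ be the simple type for the inertial class of $\delta\boxtimes\dots\boxtimes\delta$ in $G_{un}$. Its Hecke algebra is the affine Hecke algebra $\cH_n$. Let $\alpha_\delta$ be the list $\alpha_1^u,\dots,\alpha_g^u$ with each entry repeated $v$ times.

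\begin{theorem}[Theorem \ref{T:hecke}]\label{T:main2}
The $\cH_n$-module $(\cG_{unr}\otimes\C)_{\rho_n}$ is isomorphic to
\[
\bigoplus_{\lambda\vdash n}(\cH_n\otimes_{\cH_{S_\lambda}}\sgn)^{\oplus\mm_\lambda(\alpha_\delta)}.
\]
\end{theorem}

If $D=F$, then $g=v=1$ and $\alpha_1=1$. Only $\lambda=(n)$ contributes, and we recover \cite[Theorem 1.1]{CS}. Theorem \ref{T:BZ} extends the description of derivatives in \cite[Theorem 1.2]{CS} in the same way, and it does not assume admissibility.

For complex coefficients, the theorem of Chan and Savin has been extended to other groups in \cite{MP,BaS,OS,Luo}, for components whose cuspidal support has a unique Whittaker model. Sums of modules induced from sign characters occur for covering groups in \cite{GGK,Zou}. Integral Gelfand-Graev representations were studied for $GL_N(F)$ by Helm \cite{He}, and for tame quasi-split groups they are reduced to depth zero in \cite{RD}. For $GL_2(D)$, Whittaker spaces of Speh representations were computed in depth zero and for quaternion algebras in \cite{NS}; see \cite{Cub} for $d=3$. Prasad \cite[Question 4]{Pr} asks how Whittaker dimensions grow for $GL_N(D)$, and Example \ref{Ex} gives them for all cuspidal representations. We do not determine the action on $\cG_N$ of the group $D^\times$ that stabilizes $\psi$.

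The main step, Theorem \ref{T:compact}, is more general than we need. It says that the $\Theta$-part of any representation compactly induced from a finitely generated projective module has the form $\ind_J^{G_m}(\kappa\otimes\tau)$ with $\tau$ projective. Since we work over $R$, the character of $\tau$ is supported on unipotent elements. It is therefore determined by a single Bernstein component, which we treat in Section \ref{S:dim}.

The method of lowering the level of a character by moving in the building comes from \cite{HM}, \cite[Chapter 8]{BK} and \cite{De}. The approximation of $U$ by compact groups comes from \cite{Ro,MW}. In the tame case, the recursion \eqref{E:P} is a counterpart of the recursion for Shalika germs in \cite{Wa,KT}; these germs are related to characters in \cite{Mu}. The determinant in \eqref{E:T} is of the kind used for cylindric partitions in \cite{GK}.

\section{Simple characters}\label{S:simple}

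\subsection{Recollections}
Fix a character $\psi_F$ of $F$ of conductor $\mathfrak p_F$, and write $\psi_c(x)=\psi_F(\trd(c(x-1)))$. Start with $\gamma_l=\beta$. Given $\gamma_i$, let $E_i=F[\gamma_i]$, let $W_i$ be a simple $E_i\otimes_FD$-module, and let $D_i$ be its endomorphism ring. Up to translation, $W_i$ has a unique $\mathfrak o_D$-lattice function normalized by $E_i^\times$ \cite{BL}. If $\gamma_i$ is not minimal, let $-t_i$ be its normalized critical exponent, and let $\gamma_{i-1}\in\End_D(W_i)$ define a simple stratum equivalent to that of $\gamma_i$ at level $t_i$. The sequence ends with a minimal element $\gamma_1$, of valuation $-t_1$, and $\gamma_0=0$. Put $t_0=\infty$ and $t_{l+1}=0$.

Fix $i$, and let $V=W_i^n$ and $G=\Aut_D(V)$. The centralizer of $E_i$ in $G$ is $B=GL_n(D_i)$. A point $y\in\R^n$ gives a lattice function on $V$, by translating the $j$-th summand by $y_j$. Thus a matrix entry $(j,k)$ of valuation $c$ has level $c+y_j-y_k$. We write $G(y)$ for the parahoric subgroup and $G(y,t)\supset G(y,t+)$ for its filtration, and similarly for $B$. Since $W_i$ is a sum of translates of $W_{i-1}$, a point for the index $i$ is also a point for each index $j<i$. Let $\mathfrak b^j_t$ be the resulting filtration of the commutant of $E_j$. Define
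\[
H(y,0+)=1+\mathfrak b^i_{0+}+\sum_{j<i}\mathfrak b^j_{(t_{j+1}/2)+},\qquad
J(y,0+)=1+\mathfrak b^i_{0+}+\sum_{j<i}\mathfrak b^j_{t_{j+1}/2}.
\]
For $t>0$, the groups $H(y,t)$, $H(y,t+)$ and $J(y,t)$ are obtained by intersecting with the filtration of $G(y)$. Put $J(y,0)=B(y)J(y,0+)$.

A simple character $\theta_i$ for $\gamma_i$ in $\Aut_D(W_i)$ transfers to a character $\theta_y$ of $H(y,0+)$. We take $\theta_0=1$, and $\theta_l$ of endo-class $\Theta$. The objects $\theta$, $H^1$, $J^1$, $J$ of the introduction are those for $i=l$ and $y=0$. We use the following facts. They are in \cite[Chapter 3]{BK} and \cite[I]{Se} for lattice chains, and in \cite[\S2]{SS1} for lattice sequences.

\begin{itemize}
\item[(S1)] The groups $H(y,t+)$ have Iwahori decompositions with respect to $V=W_i^n$. The character $\theta_y$ is trivial on the unipotent parts and equals $\theta_i$ on each diagonal block. It is normalized by $J(y,0)$ and intertwined by $B$.
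\item[(S2)] The group $J(y,0+)/H(y,0+)$ is abelian, and $\theta_y([\cdot,\cdot])$ is a non-degenerate pairing on it.
\item[(S3)] For $0\leq t<t_i$, the intertwining of $\theta_y|_{H(y,t+)}$ is $\Omega B\Omega$, where $\Omega$ is a subgroup of $G(y,0+)$ normalizing this character. If $t=0$, then $\Omega=J(y,0+)$. If $t>0$, then $\Omega$ normalizes $H(y,t)$. For characters $\chi,\chi'$ of $H(y,t)/H(y,t+)$, the characters $\theta_y\chi$ and $\theta_y\chi'$ are $\Omega$-conjugate exactly when $\chi=\chi'$ on $B(y,t)$.
\item[(S4)] For $t\geq t_i/2$, the groups $H(y,t+)$ for the indices $i$ and $i-1$ coincide. One can choose $\theta_{i-1}$ so that the two characters $\theta_y$ differ there by $\psi_{\gamma_i-\gamma_{i-1}}$. We do so.
\end{itemize}

The last assertion of (S3) combines the formula $\theta_y^x=\theta_y\psi_{x^{-1}\gamma_ix-\gamma_i}$ for $x\in\Omega$ (\cite[3.3.9]{BK}, \cite[I, 3.30]{Se}) with the exact sequence for the tame corestriction (\cite[1.4.10]{BK}, \cite[\S2]{SS1}). The references treat rational $(y,t)$. The real case follows, because the groups concerned are constant on the cells of a locally finite rational hyperplane arrangement. By (S1), monomial matrices in $B$ permute the pairs $(H(y,t+),\theta_y)$. In particular these pairs are periodic in $y$, up to conjugacy.

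\subsection{Graded modules}\label{SS:graded}
Let $0<t<t_i$. Let $\mathsf E\subset\mathsf D$ be the graded rings of $E_i\subset D_i$. Then $\mathsf D$ is a graded division ring with center $\mathsf E$. Let $\mathsf V_y$ be the graded $\mathsf D$-module with a basis in degrees $y_1,\dots,y_n$. The reduced trace identifies the characters of $B(y,t)/B(y,t+)$ with the endomorphisms of $\mathsf V_y$ of degree $-t$. So a character $\chi$ of $H(y,t)/H(y,t+)$ determines such an endomorphism $X$, which we call its \emph{class}. It makes $\mathsf V_y$ a graded $\mathsf D[X]$-module.

We consider two choices of a character $\chi_0$ of $G(y,t)/G(y,t+)$ and a graded $\mathsf D[X]$-module $S$.
\begin{itemize}
\item[(a)] $\chi_0=1$, and $S=\mathsf D$ with $X=0$.
\item[(b)] $t=t_{i+1}$, the point $y$ comes from the index $i+1$, $\chi_0=\psi_{\gamma_{i+1}-\gamma_i}$, and $S$ is the module defined by $\chi_0$ when $V=W_{i+1}$.
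\end{itemize}
In both cases the class $X_0$ of $\chi_0$ makes $\mathsf V_y$ a direct sum of shifts of $S$.

\begin{lemma}\label{L:S}
There is an irreducible homogeneous $Q\in\mathsf E[X]$ such that the graded modules killed by $Q$ are the direct sums of shifts of $S$.
\end{lemma}
\begin{proof}
In case (a) take $Q=X$. In case (b) take $V=W_{i+1}^2$, and consider the elements of $G(y)$ that intertwine $\theta_y\chi_0|_{H(y,t)}$. By (S3), their image in $G(y)/G(y,0+)$ is $\Aut(\mathsf V_y,X_0)$. By (S4), and (S3) for the index $i+1$ at a level just below $t$, this is also the image of $G(y)\cap GL_2(D_{i+1})$. Compare the upper unitriangular elements as $y$ varies. We find that the graded endomorphism ring of $S$ is the graded ring of $D_{i+1}$, a graded division ring.

Hence $S$ is indecomposable, and $\mathsf E[X]$ acts on it through a graded field $\mathsf E[X]/(Q)$. The algebra $\mathsf D[X]/(Q)$ is graded central simple over this field. Its graded modules are therefore sums of shifts of one simple module, which must be $S$.
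\end{proof}

We say that $X$ has \emph{type $S$} if $Q(X)$ is nilpotent.

\begin{lemma}\label{L:int}
Suppose that $\theta_y\chi$ on $H(y,t)$ and $\theta_{y'}\chi'$ on $H(y',t)$ intertwine in $G$. If the class of $\chi$ has type $S$, so does that of $\chi'$.
\end{lemma}
\begin{proof}
If $t$ is irrational, we are in case (a) and every class is nilpotent. So we may assume that $t$ is rational and that $y,y'\in e^{-1}\Z^n$ for some integer $e$. We reduce to $y=y'$ by a device from \cite{BSS}. Replace $V$ by $V^e$, replace $y$ by the concatenation of its translates by $0,1/e,\dots,(e-1)/e$, and replace $\chi$ by the character that is $\chi$ on the $e$ diagonal blocks and trivial off them. Do the same with $y'$ and $\chi'$. The new characters intertwine by (S1). The new classes are sums of shifts of the old ones, and the new points are conjugate by a monomial matrix.

Now let $y=y'$. By (S3) we may assume, without changing the classes, that an element of $B$ intertwines the two characters. It intertwines $\theta_y$, hence also the restrictions of $\chi$ and $\chi'$ to $B(y,t)$. So the two classes have $B$-conjugate representatives in $\mathfrak b^i_{-t}$. Lift $Q$ to $\tilde Q\in E_i[X]$. An element $c\in\mathfrak b^i_{-t}$ represents a class of type $S$ exactly when all eigenvalues of $\tilde Q(c)$ have valuation greater than the graded degree of $Q$. This condition is invariant under conjugation.
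\end{proof}

\subsection{Moving the point}\label{SS:move}
We say that $(y',t')$ is \emph{near} $(y,t)$ if $t'\geq0$ and $(y',t')$ lies in a sufficiently small neighborhood of $(y,t)$. In that case
\begin{equation}\label{E:near}
G(y,0+)\subset G(y')\subset G(y),\qquad H(y,t+)\subset H(y',t'+)\subset J(y,t).
\end{equation}
By (S1), $\theta_y$ and $\theta_{y'}$ agree wherever both are defined.

\begin{lemma}\label{L:heis}
Let $K$ be a group with $H(y,t+)\subset K\subset J(y,t)\cap G(y,0+)$, and let $K_0=K\cap H(y,0+)$. Let $\phi$ be a character of $K$ extending $\theta_y|_{H(y,t+)}$. The irreducible representations of $K$ containing $\phi|_{K_0}$ are $[K:K_0]$ characters, and they are all conjugate under $J(y,0+)$.
\end{lemma}
\begin{proof}
They are the twists of $\phi$ by the characters of the abelian group $K/K_0$. We have $[J(y,0+),K]\subset H(y,0+)\cap G(y,t+)=H(y,t+)$. So $x\in J(y,0+)$ normalizes $K$ and multiplies $\phi$ by $\theta_y([x,\cdot])$. By (S2), every character of $K/K_0$ has this form.
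\end{proof}

Let $t>0$ and write $y'=y+\eta$. Let $L=L(y',t')$ be the space of classes that are trivial on $B(y',t'+)$. It is spanned by the matrix entries $(j,k)$ of degree $-t$ with $\eta_j-\eta_k\geq t-t'$. Its annihilator $L^\perp$ is spanned by the entries of degree $t$ with $\eta_j-\eta_k>t'-t$.

In case (a) or (b), group the shifts of $S$ in $(\mathsf V_y,X_0)$ into summands $M_1,\dots,M_k$. Choose $\eta$ small, constant on each $M_j$, and strictly decreasing in $j$. Choose $t'<t$ with $t-t'$ smaller than the gaps between the values of $\eta$. We call $(y',t')$ \emph{adapted} to $M_1,\dots,M_k$. Then
\begin{equation}\label{E:L}
L=\{Z: ZM_j\subset M_1\oplus\dots\oplus M_{j-1}\text{ for all }j\},
\end{equation}
and $B(y')$ is the stabilizer in $B(y)$ of the flag $(M_1\oplus\dots\oplus M_j)_j$. On $H(y',t'+)$, the character $\theta_{y'}\chi_0$ is the simple character for the index $i$ in case (a), and for the index $i+1$ in case (b).

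\section{Compactly induced representations}

Let $G=G_m$. Call a representation of $G$ \emph{foreign} if it is generated by eigenvectors for characters of open pro-$p$ subgroups that do not intertwine with $\theta$. Call it \emph{good} if it is the direct sum of a foreign representation and $\ind_J^G(\kappa\otimes\tau)$, where $\tau$ is a finitely generated projective $R[GL_m(\bk)]$-module. In this section we prove:

\begin{theorem}\label{T:compact}
Let $K$ be a compact open subgroup of $G$, and let $\sigma$ be a finitely generated projective smooth $R[K]$-module. Then $\ind_K^G\sigma$ is good.
\end{theorem}

The group algebra over $R$ of a finite $p$-group is a product of matrix algebras. Hence a representation $\sigma$ of $G(y)$ is the sum of its isotypic parts $\sigma^\xi$, where $\xi$ runs over the irreducible representations of $G(y,0+)$. If $G_\xi$ denotes the stabilizer of $\xi$ in $G(y)$, then
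\begin{equation}\label{E:cliff}
\sigma=\bigoplus_{\xi\text{ up to conjugacy}}\Ind_{G_\xi}^{G(y)}\sigma^\xi.
\end{equation}
If $\xi$ contains a character of a subgroup of $G(y,0+)$, the eigenvectors for that character generate $\sigma^\xi$. An element of $G_\xi$ intertwines that character after multiplication on both sides by suitable elements of $G(y,0+)$. If $\sigma$ is finitely generated and projective, so is the $G_\xi$-module $\sigma^\xi$.

At level $t$ we now always use the index $i$ with $t_{i+1}\leq t<t_i$. Let $\cP(y,t)$ be the following assertion: \emph{$\ind_{G(y)}^G\sigma$ is good whenever $\sigma$ is finitely generated, projective, and generated by its eigenvectors for $\theta_y|_{H(y,t+)}$.} Let $\cP(t)$ be this assertion for all $y$.

\begin{lemma}\label{L:up}
If $(y',t')$ is near $(y,t)$ and $t'\geq t$, then $\cP(y,t)$ implies $\cP(y',t')$. Hence $\cP(t)$ implies $\cP(t')$ for all $t'$ slightly larger than $t$.
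\end{lemma}
\begin{proof}
Induce from $G(y')$ to $G(y)$ and use \eqref{E:near}. The second statement follows by periodicity in $y$ and compactness.
\end{proof}

\begin{lemma}
$\cP(0)$ holds.
\end{lemma}
\begin{proof}
First let $y=0$. The $\theta$-eigenspace of $\sigma$ is $\kappa\otimes\tau$, where $\tau=\Hom_{J^1}(\kappa,\sigma)$ is finitely generated and projective. The intertwining of $\theta$ in $G(0)$ is $J$. So the surjection $\Ind_J^{G(0)}(\kappa\otimes\tau)\to\sigma$ is bijective on $\theta$-eigenspaces. Every $\xi$ in its source has a conjugate containing $\theta$, so its kernel is zero. This proves $\cP(y,0)$ for $y=0$, and by conjugation for all vertices of the apartment of $B$.

Every facet of that apartment contains points near a vertex. By Lemma \ref{L:up}, it remains to show that $\cP(y',0)$ implies $\cP(y,0)$ when $y'$ is near $y$ and $B(y')=B(y)$; the assertion is then locally constant on each facet. Take a summand of \eqref{E:cliff} in which $\xi$ contains $\theta_y$. By (S3), $G_\xi\subset B(y)G(y,0+)\subset G(y')$. Also $H(y',0+)\subset J(y,0+)$, so $\xi$ contains $\theta_{y'}$ by Lemma \ref{L:heis}. Now apply $\cP(y',0)$ to $\Ind_{G_\xi}^{G(y')}\sigma^\xi$.
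\end{proof}

\begin{lemma}
Let $t>0$. If $\cP(t')$ holds for all $t'<t$, then $\cP(t)$ holds.
\end{lemma}
\begin{proof}
We use case (a) of Section \ref{SS:graded} if $t>t_{i+1}$, and case (b) if $t=t_{i+1}$. By (S4), the restriction of $\theta$ to level $t$ has a class of type $S$. Take a summand of \eqref{E:cliff} in which $\xi$ contains $\theta_y|_{H(y,t+)}$. Then $\xi$ contains a character $\theta_y\chi$ of $H(y,t)$. Let $X$ be the class of $\chi$. If $X$ is not of type $S$, the summand induces a foreign representation, by Lemma \ref{L:int}.

Suppose that $X$ has type $S$. By Lemma \ref{L:S}, the layers $M_j=\ker Q(X)^j/\ker Q(X)^{j-1}$ are sums of shifts of $S$. Split this filtration over $\mathsf D$. An isomorphism between two modules $\mathsf V_y$ lifts to the product of a monomial matrix and an element of $B(y)$. So, after conjugating in $B$, we may assume that $(\mathsf V_y,X_0)=\bigoplus M_j$ and $X\in X_0+L$, where $(y',t')$ is adapted to the $M_j$.

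An automorphism of $(\mathsf V_y,X)$ preserves each $\ker Q(X)^j$. By (S3), the intertwining of $\theta_y\chi$ in $G(y)$ therefore lies in $\Omega B(y')\Omega$. Hence $G_\xi\subset G(y')$.

Put $K=H(y',t'+)$ and $K_0=K\cap H(y,t)$. Since $X-X_0\in L$, the characters $\chi$ and $\chi_0$ agree on $K_0\cap B$. So there is a character of class $X$ that equals $\chi_0$ on $K_0$. By (S3), $\xi$ contains $\theta_y\chi_0|_{K_0}$. By Lemma \ref{L:heis}, it contains $\theta_{y'}\chi_0|_K$. This is the character that occurs in $\cP(y',t')$. Apply that assertion to $\Ind_{G_\xi}^{G(y')}\sigma^\xi$.
\end{proof}

The three lemmas give $\cP(t)$ for all $t\geq0$. For large $t$ the index is $0$, so $H(y,t+)=G(y,t+)$ and $\theta_y=1$. A conjugate of $K$ lies in $GL_{mr}(\mathfrak o_D)$, and the representation of this group induced by $\sigma$ is trivial on a congruence subgroup. Theorem \ref{T:compact} follows.

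As a by-product we obtain the following splitting; compare \cite{SS3} over fields and \cite{HKSS}.

\begin{corollary}\label{C:factor}
Every representation $\pi$ of $G$ is the direct sum of $\pi^\Theta$ and its largest foreign subrepresentation $\pi'$. In Theorem \ref{T:compact}, $(\ind_K^G\sigma)^\Theta\cong\ind_J^G(\kappa\otimes\tau)$.
\end{corollary}
\begin{proof}
Since $\pi$ is a quotient of a sum of good representations, $\pi=\pi^\Theta+\pi'$. Taking eigenvectors for a character of a pro-$p$ group is exact. So, by Mackey's formula, $\pi'$ has no $\theta$-eigenvectors and $\pi^\Theta$ has no non-zero foreign subrepresentation. The first sentence, applied to $\pi^\Theta\cap\pi'$, shows that this intersection is zero.
\end{proof}

\section{Whittaker dimensions}\label{S:dim}

In this section the coefficients are complex. Then $\mathfrak R^\Theta(G_m)$ is the product of the finitely many Bernstein components whose cuspidal supports consist of representations of endo-class $\Theta$ \cite{SS2}. For a supercuspidal $\delta$, let $\St(\delta,k)$ be the generalized Steinberg representation of length $k$, and let $Z(\delta,k)$ be its Zelevinsky dual. For a partition $\lambda$, let $\St(\delta,\lambda)$ and $Z(\delta,\lambda)$ be the products over the parts of $\lambda$.

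Choose $\delta_0\in\mathfrak R^\Theta(G_1)$ irreducible with $\bK(\delta_0)$ the trivial character. We use two known facts.
\begin{itemize}
\item[(K)] On unipotent elements, the characters of $\bK(Z(\delta_0,\lambda))$ and $\bK(\St(\delta_0,\lambda))$ are those of the Harish-Chandra products of the trivial, respectively Steinberg, representations of the groups $GL_{\lambda_j}(\bk)$. See \cite[\S\S5--6]{SZ} and \cite[\S5]{MS2}.
\item[(JL)] The Jacquet-Langlands transfer of $\St(\delta_0,k)$ is $\St(\rho,d'k)$, where $\rho$ is a supercuspidal representation of $GL_{[E:F]}(F)$ of endo-class $\Theta$. See \cite{SS4,Do}.
\end{itemize}

\begin{proposition}\label{P:dim}
The series $P_\Theta$ is a polynomial of degree $g$ in $z^{d'}$, and
\[
\sum_{k\geq0}\dim\St(\delta_0,k)_{U,\psi}\,z^{d'k}=P_\Theta(z)^{-1}.
\]
\end{proposition}

\subsection{Germs}
Let $\Lambda=\C[I_1,I_2,\dots]$, with $\deg I_n=n$ and $I_0=1$. The \emph{weight} of the monomial $I_\lambda=\prod I_{\lambda_j}$ is $\sum\lambda_j^2$. We recall from \cite[Theorems 1.3 and 1.5--1.7]{HV}:
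\begin{itemize}
\item[(G1)] A representation $\pi$ of $GL_N(D)$ of finite length agrees on small compact open subgroups with a unique combination $\sum_{\lambda\vdash N}c_\lambda\Ind_{P_\lambda}1$. The germ $[\pi]=\sum c_\lambda I_\lambda$ is multiplicative under parabolic induction.
\item[(G2)] The coefficient of $I_1^N$ in $[\pi]$ is $\dim\pi_{U,\psi}$. If $\rho$ is a supercuspidal representation of $GL_n(F)$, then $[Z(\rho,k)]$ is $I_k^n$ plus terms of higher weight.
\item[(G3)] Let $\omega:\Lambda\to\C$ be the homomorphism with $\sum(-1)^n\omega(I_n)z^n=1-z^d$. If $\pi$ is a discrete series representation with transfer $\pi'$, the coefficient of $I_1^N$ in $[\pi]$ is $\omega([\pi'])$.
\end{itemize}
Here (G2) is the comparison of the leading terms of $[\pi]$ with degenerate Whittaker models. The representation $Z(\rho,k)$ has just one such model, of type $(n,\dots,n)$ \cite{Ze}.

For an operator $T=T_{q,t,f}$, define an endomorphism $\Psi$ of $\Lambda$ by
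\[
\sum(-1)^k\Psi(I_k)z^k=T\Big(\sum(-1)^nI_nz^n\Big).
\]
In \eqref{E:T}, $c_k'$ is a combination of products of $bf$ coefficients $c_n$ whose indices sum to $kbf$. The product $c_k^{bf}$ comes from the permutation $i\mapsto i-k$. Since $\sum\epsilon_i=(b-1)/2$, its coefficient is $(-1)^{k(bf-1)}$. Hence $T$ preserves the degree of a polynomial, and
\begin{equation}\label{E:lead}
\Psi(I_k)=I_k^{bf}+\text{terms of higher weight}.
\end{equation}

Until the last paragraph of this section we apply Section \ref{S:simple} with $D=F$. Let $\varrho_i$ be a supercuspidal representation of $\Aut_F(E_i)$ containing $\theta_i$, and let $\Psi_i$ correspond to $T_i$. We shall prove that
\begin{equation}\label{E:germ}
[Z(\varrho_i,k)]=\Psi_1\cdots\Psi_i(I_k).
\end{equation}

\subsection{Multiplicities of simple characters}
Fix $i$ and Haar measures on $G$ and $B$. For $\pi$ of finite length and $0<t<t_i$, put
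\[
\Phi^i_\pi(y,t)=\frac{\vol H(y,t+)}{\vol B(y,t+)}\dim\pi^{H(y,t+),\theta_y},\qquad
\mu(X)=\frac{\vol H(y,t)}{\vol B(y,t)}\dim\pi^{H(y,t),\theta_y\chi},
\]
where $\chi$ has class $X$. By (S3), $\mu$ is well defined. It depends only on the isomorphism class of $(\mathsf V_y,X)$. We extend both definitions linearly in $\pi$.

\begin{lemma}\label{L:refine}
Let $(y',t')$ be near $(y,t)$, and let $K=H(y',t'+)$. In cases {\rm(a)} and {\rm(b)},
\[
\frac{\vol K}{\vol B(y',t'+)}\dim\pi^{K,\theta_{y'}\chi_0}=\sum_{Z\in L}\mu(X_0+Z).
\]
\end{lemma}
\begin{proof}
Let $K_0=K\cap H(y,t)$. By Lemma \ref{L:heis}, replacing $K$ by $K_0$ does not change the left side. The characters of $H(y,t)$ equal to $\chi_0$ on $K_0$ have their classes in $X_0+L$. Each of these classes occurs $[H(y,t):K_0]/[B(y,t):B(y',t'+)]$ times.
\end{proof}

In particular, if $\hat\mu$ is the Fourier transform of $\mu$, then
\begin{equation}\label{E:fourier}
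\Phi^i_\pi(y',t')=\sum_{Z\in L}\mu(Z)=|L^\perp|^{-1}\sum_{Y\in L^\perp}\hat\mu(Y).
\end{equation}
So $\Phi^i_\pi(y,t)$ is constant along any path on which $B(y,t+)$ is constant.

The next lemma is the usual triangularity in the Hall algebra of a cyclic quiver; compare \cite{VV}. It holds equally for endomorphisms of degree $t$.

\begin{lemma}\label{L:hall}
Let $\mu$ be a function on the isomorphism classes of graded $\mathsf E[X]$-modules of rank $n$. Suppose that $\sum_{Z\in L}\mu(X_0+Z)=0$ for all $M_1,\dots,M_k$ as in \eqref{E:L}. Then $\mu$ vanishes on modules of type $S$.
\end{lemma}
\begin{proof}
Let $M$ have type $S$, and take $M_j=\ker Q^j/\ker Q^{j-1}$. Then $M$ occurs in the sum. In every term, $Q^j$ kills $M_1\oplus\dots\oplus M_j$. If this is the whole kernel for every $j$, the term has the same layers as $M$. It is then isomorphic to $M$, by the structure theorem over the graded principal ideal domain $\mathsf E[X]$. Now use descending induction on the sum of the ranks of $\ker Q,\dots,\ker Q^n$.
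\end{proof}

For $h\in\Lambda$ of degree $n$, define $F_h(y,t)$ linearly in $h$ by
\[
F_{I_\lambda}(y,t)=\dim(\Ind_{P_\lambda}^B1)^{B(y,t+)}.
\]
This is the function $\Phi^0$ for the group $B$ over the base field $E_i$. So it satisfies \eqref{E:fourier}, and its functions $\mu$ are supported on nilpotent classes by Lemma \ref{L:int}.

\begin{lemma}\label{L:prop}
Let $\Phi=\Phi^i_\pi-F_h$ and $0<s<t_i$. Assume that $\Phi(\cdot,s)=0$, and that the functions $\mu$ of $\pi$ are supported on nilpotent classes for $s<t<t_i$. Then $\Phi(\cdot,t)=0$ for $s\leq t<t_i$.
\end{lemma}
\begin{proof}
Let $\mu$ now refer to $\Phi$. Suppose that $t>s$ and that $\Phi$ vanishes at all levels in $[s,t)$. Apply \eqref{E:fourier} at adapted points. Lemma \ref{L:hall} gives $\mu=0$ at level $t$, so $\Phi(\cdot,t)=0$.

Suppose next that $\Phi(\cdot,t)=0$. For $t'=t$, the spaces $L^\perp$ run over all the strictly triangular spaces of the form \eqref{E:L} in degree $t$. So $\hat\mu$ vanishes on nilpotent elements, by Lemma \ref{L:hall}. For $t'\geq t$, the space $L^\perp$ consists of nilpotent elements. Thus $\Phi(y',t')=0$ when $(y',t')$ is near $(y,t)$ and $t'\geq t$. By periodicity and compactness, $\Phi$ vanishes at all levels slightly larger than $t$. The two steps together prove the lemma.
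\end{proof}

\begin{lemma}\label{L:base}
There is a constant $C>0$ such that $\Phi^i_{Z(\varrho_i,\lambda)}=CF_{I_\lambda}$ on $\R^n\times(0,t_i)$ for all $\lambda\vdash n$.
\end{lemma}
\begin{proof}
Let $\pi=Z(\varrho_i,\lambda)$, and use $H^1,J^1,J,\kappa,\bK$ for the index $i$. First let $(y,t)$ be near $(0,0)$. Let $P=MU_P$ be the parabolic subgroup whose radical has the blocks $(j,k)$ with $y_j>y_k$. By its definition, $H(y,t+)$ is generated by $H^1$, $J^1\cap U_P$ and $B(y,t+)\cap U_P$. The character $\theta_y$ is trivial on the last two groups.

By (S1) and (S2), $\kappa^{J^1\cap U_P}$ is irreducible under $J^1\cap M$, of dimension $\dim\kappa/[J^1\cap U_P:H^1\cap U_P]$. The group $J\cap U_P$ acts trivially on it. Indeed, some central element of $M$ conjugates $J\cap U_P$ into $H^1\cap U_P$. This element lies in $B$, so it intertwines $\kappa$, and hence $\kappa^{J\cap U_P}\neq0$. It follows that
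\[
\Phi^i_\pi(y,t)=C\dim\bK(\pi)^{B(y,t+)},\qquad C=\dim\kappa\cdot\vol H^1/\vol B(0,0+).
\]
By (K), this is $CF_{I_\lambda}(y,t)$.

Next let $y$ be arbitrary and $t$ small. Scale so that $E_i$ has value group $\Z$. After a translation and a monomial conjugation, $0=y_1\leq\dots\leq y_n\leq1-1/n$. Shrink to $2t$ every gap $y_{j+1}-y_j$ that exceeds $2t$. This brings $y$ near $0$ without changing $B(y,t+)$. So the identity holds for all $y$ when $t$ is small.

Every irreducible subquotient of $\pi$ contains the transfer of $\theta_i$. By Lemma \ref{L:int}, the functions $\mu$ are supported on nilpotent classes, and Lemma \ref{L:prop} completes the proof.
\end{proof}

\subsection{Proof of Proposition \ref{P:dim}}
We prove \eqref{E:germ} by induction. It is clear for $i=0$. Assume it for $i$, and let $\pi=Z(\varrho_{i+1},k)$ and $t=t_{i+1}$. Scale so that $E_i$ has value group $\Z$, and write $t=a/b$ and $f=f_{i+1}$. By \cite[2.2.8, 2.4.1]{BK}, the module $S$ of case (b) has dimension $f$ in each degree of a coset of $b^{-1}\Z$, and $n=kbf$.

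By Lemma \ref{L:int}, $\mu$ is supported at level $t$ on modules of type $S$. So $\Phi^i_\pi(y,t)$ vanishes unless the multiset $y$ in $\R/\Z$ is a union of cosets of $b^{-1}\Z/\Z$, with multiplicities $n_1,n_2,\dots$ divisible by $f$.

We claim that the value depends only on the unordered multiplicities. Moving the cosets without collisions does not change $B(y,t+)$. Suppose that two cosets, of multiplicities $n_1$ and $n_2$, pass through each other. By \eqref{E:fourier}, the values before and after are the averages of $\hat\mu$ over $b$-tuples of $n_1\times n_2$ matrices and over $b$-tuples of $n_2\times n_1$ matrices. Such a tuple is an endomorphism of square zero, whose conjugacy class is determined by the $b$ ranks. Transposition shows that the two averages agree. This proves the claim.

By Proposition \ref{P:det} in the appendix, $\Phi^i_\pi(\cdot,t)=CF_{\Psi_{i+1}(h)}(\cdot,t)$ for some $h\in\Lambda$ of degree $k$. Write $\Psi_{i+1}(h)=\sum c_\lambda I_\lambda$, and put
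\[
\pi'=\pi-\sum c_\lambda Z(\varrho_i,\lambda).
\]
By Lemma \ref{L:base}, $\Phi^i_{\pi'}(\cdot,t)=0$. Every irreducible constituent of $\pi'$ contains $\theta_y|_{H(y,t+)}$ for some $y$. By Lemmas \ref{L:int} and \ref{L:prop}, $\Phi^i_{\pi'}$ therefore vanishes at all levels in $[t,t_i)$.

If $i>0$, pass to the index $i-1$ at level $t_i$, in case (b). The function $\mu$ of $\pi'$ is supported on modules of type $S$, by Lemma \ref{L:int}. At an adapted point, the left side of Lemma \ref{L:refine} is a multiple of $\Phi^i_{\pi'}(y',t')=0$. Lemma \ref{L:hall} gives $\mu=0$, so $\Phi^{i-1}_{\pi'}(\cdot,t_i)=0$. Repeating these steps, we find that $\Phi^0_{\pi'}$ vanishes at all large levels.

At a large integral level, $\Phi^0_{\pi'}=F_{[\pi']}$ by (G1). So $[\pi']=0$, by the last statement of Proposition \ref{P:det}. By the induction hypothesis, $[\pi]=\Psi_1\cdots\Psi_{i+1}(h)$. By \eqref{E:lead}, the term of lowest weight in $\Psi_1\cdots\Psi_{i+1}(I_\lambda)$ is $I_\lambda^{[E_{i+1}:F]}$. Among the monomials of degree $k$, $I_k$ has strictly the highest weight. So (G2) forces $h=I_k$, and \eqref{E:germ} is proved.

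Now take $\varrho_l=\rho$ as in (JL), and apply $\omega$ to \eqref{E:germ}. This gives $P_\Theta=\sum(-1)^k\omega([Z(\rho,k)])z^k$. Since $\omega$ vanishes in degrees not divisible by $d$, only multiples of $d'$ contribute. The degree of $P_\Theta$ is $d$, because each $T_i$ preserves degrees. By \cite{Ze}, the series $\sum(-1)^k[Z(\rho,k)]z^k$ and $\sum[\St(\rho,k)]z^k$ are inverse to each other. The proposition now follows from (JL), (G2) and (G3). \qed

\section{Gelfand-Graev representation}

We return to coefficients in $R$. Write $P_\Theta(z)=\prod_{i=1}^g(1-\alpha_iz^{d'})$.

\begin{theorem}\label{T:GG}
The $\alpha_i$ are positive real numbers. The numbers $\mm_\lambda(\alpha)$ are non-negative integers, non-zero exactly when $\lambda$ has at most $g$ parts. We have
\[
\cG^\Theta_{mr}\cong\bigoplus_{\lambda\vdash m}\ind_J^{G_m}(\kappa\otimes\Gamma_\lambda)^{\oplus\mm_\lambda(\alpha)}.
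\]
For all $\pi\in\mathfrak R^\Theta(G_m)$ there are functorial isomorphisms
\[
\pi_{U,\psi}\cong\Hom_{G_m}(\cG_{mr},\pi)\cong\bigoplus_{\lambda\vdash m}\Hom_{GL_m(\bk)}(\Gamma_\lambda,\bK(\pi))^{\oplus\mm_\lambda(\alpha)}.
\]
\end{theorem}

\subsection{Approximation by compact groups}
Let $N=mr$ and $G=G_m$. Let $\varpi$ and $\varpi_D$ be uniformizers of $F$ and $D$. All non-degenerate characters of $U$ are conjugate, so we may take $\psi(x)=\psi_F(\trd(\varpi_D\sum x_{k,k+1}))$. The same formula defines a character $\psi_j$ of
\[
K_j=a^j(1+\varpi^jM_N(\mathfrak o_D))a^{-j},\qquad a=\mathrm{diag}(1,\varpi^2,\dots,\varpi^{2N-2}).
\]
Let $e_j$ be the projector onto $\psi_j$-eigenvectors. Let $\bar P_0$ be the lower triangular group and $U_j=K_j\cap U$. Then $K_j=(K_j\cap\bar P_0)U_j$. The groups $U_j$ increase to $U$, and the groups $K_j\cap\bar P_0$ decrease to $1$.

\begin{lemma}\label{L:rodier}
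For large $j$, we have $\cG_N^\Theta\cong(\ind_{K_j}^G\psi_j)^\Theta$, and $e_j\pi\to\pi_{U,\psi}$ is bijective for all $\pi\in\mathfrak R^\Theta(G)$.
\end{lemma}
\begin{proof}
On vectors fixed by $K_j\cap\bar P_0$, the projector $e_j$ is the $\psi$-average over $U_j$. Hence $\pi_{U,\psi}$ is the direct limit of the maps $e_{j+1}:e_j\pi\to e_{j+1}\pi$, for every $\pi$. Applying this to the regular representation gives $\cG_N=\varinjlim\ind_{K_j}^G\psi_j$. Up to powers of $p$, the transition maps of this limit induce $e_j:e_{j+1}\pi\to e_j\pi$ on $\Hom_G(\cdot,\pi)$. It therefore suffices to show that, for large $j$,
\begin{equation}\label{E:ee}
e_je_{j+1}e_j=c_je_j,\qquad e_{j+1}e_je_{j+1}=c_je_{j+1}\qquad\text{on }\mathfrak R^\Theta(G),
\end{equation}
where $c_j=[U_{j+1}:U_j]^{-1}\in R^\times$. The generator $\ind_{H^1}^G\theta$ is torsion-free, so we may check this over $\C$.

Let $Y$ be the matrix with ones on the subdiagonal and zeros elsewhere. By Mackey's formula, the multiplicity of $\psi_j$ in $\Ind_{P_\lambda}1$ is the number of flags $(\mathcal F_k)$ of type $\lambda$ of free summands of $(\mathfrak o_D/\varpi^j)^N$ such that $Y\mathcal F_k\subset\varpi_D^{-1}\mathcal F_{k-1}\varpi_D$. This condition forces $\mathcal F_k\subset\ker Y^k$. So the multiplicity is $1$ for $\lambda=(1^N)$ and $0$ otherwise. In $\Ind_{\bar P_0}1$, the eigenvector $\phi_j$ is supported on $\bar P_0U_j$ and equals $\psi$ on $U_j$. Evaluating at $1$ gives $e_j\phi_{j+1}=\phi_j$ and $e_{j+1}\phi_j=c_j\phi_{j+1}$. Thus \eqref{E:ee} holds on every $\Ind_{P_\lambda}1$.

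In each of the finitely many Bernstein components of $\mathfrak R^\Theta(G)$, choose a representation induced from a cuspidal support. Let $K$ be an open compact subgroup on which (G1) holds for all of them. An irreducible representation of $K$ that occurs in $\mathfrak R^\Theta(G)$ occurs in one of the chosen representations, and hence in some $\Ind_{P_\lambda}1$. The same holds for the conjugates of $K$. For large $j$, both $K_j$ and $K_{j+1}$ lie in $a^jKa^{-j}$. This proves \eqref{E:ee}.
\end{proof}

\subsection{Proof of Theorem \ref{T:GG}}
We need one fact about finite groups.

\begin{lemma}\label{L:dade}
Let $A$ be a finite group. A finitely generated projective $R[A]$-module is determined up to isomorphism by its character. The character vanishes on elements whose order is not a power of $p$.
\end{lemma}
\begin{proof}
The module is defined over $\mathfrak o[1/p]$, where $\mathfrak o$ is the ring of integers of a number field. Complete at a prime above $\ell\neq p$. By Brauer theory, the character vanishes on $\ell$-singular elements and determines the completed module.

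Let $\tau$ and $\tau'$ have the same character. Since $R$ is a B\'ezout domain, $\tau$, $\tau'$ and $\Hom_A(\tau,\tau')$ are free over $R$. Since $\tau$ is projective, the formation of $\Hom_A(\tau,\tau')$ commutes with base change. The determinant is thus a form on $\Hom_A(\tau,\tau')$ that is non-zero modulo every maximal ideal of $R$. After scaling by a unit of $R$, its coefficients are coprime algebraic integers. Such a form takes a unit value at some tuple of algebraic integers \cite{Da}. This gives an isomorphism $\tau\cong\tau'$.
\end{proof}

By Lemma \ref{L:rodier} and Corollary \ref{C:factor}, $\cG_N^\Theta\cong\ind_J^G(\kappa\otimes\tau)$ with $\tau$ finitely generated and projective. The character of $\tau$ is supported on unipotent elements, by Lemma \ref{L:dade}. Let $\St_\nu$ be the Harish-Chandra product of the Steinberg characters of the groups $GL_{\nu_j}(\bk)$. Write $\mathsf h_\nu$ and $\mathsf s_\nu$ for the complete and the Schur symmetric functions. Whittaker dimensions are multiplicative by (G1) and (G2). So (K), Lemma \ref{L:rodier} and Proposition \ref{P:dim} give
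\begin{equation}\label{E:pair}
\langle\tau,\St_\nu\rangle=\dim\St(\delta_0,\nu)_{U,\psi}=\mathsf h_\nu(\alpha).
\end{equation}

The span of the unipotent characters is isometric to the space of symmetric functions of degree $m$. We choose the isometry that sends $\St_\nu$ to $\mathsf h_\nu$; it sends the irreducible characters to the $\mathsf s_\nu$. By \eqref{E:pair}, $\mathsf s_\nu(\alpha)$ is a non-negative integer. This holds for every $m$, so all skew Schur functions are non-negative at $\alpha$. In other words, the coefficients of $\prod(1+\alpha_iz)$ form a totally positive sequence. Such a polynomial has only real negative zeros \cite{ASW}. Hence $\alpha_i>0$, and the statement about $\mm_\lambda(\alpha)$ follows.

Put $\tau'=\bigoplus\Gamma_\lambda^{\oplus\mm_\lambda(\alpha)}$. It is projective, since each $\Gamma_\lambda$ is induced from a character of a $p$-group. The unipotent part of $\Gamma_\lambda$ is $\St_\lambda$, so
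\[
\langle\tau',\St_\nu\rangle=\sum_\lambda\mm_\lambda(\alpha)\langle\mathsf h_\lambda,\mathsf h_\nu\rangle=\mathsf h_\nu(\alpha).
\]
The restrictions of the $\St_\nu$ span the class functions on the unipotent set. So $\tau$ and $\tau'$ have the same character, and $\tau\cong\tau'$ by Lemma \ref{L:dade}. The functorial isomorphisms follow from Lemma \ref{L:rodier} and Frobenius reciprocity. \qed

\subsection{Several endo-classes}
Let $\mathfrak t$ run over the finite sets of pairs $(\Theta_j,N_j)$ such that the $\Theta_j$ are distinct, $N_j$ is a positive multiple of the integer $r$ attached to $\Theta_j$, and $\sum N_j=N$. Order each $\mathfrak t$ in some way. Let $\bar P$ be the block lower triangular parabolic subgroup with Levi factor $M=\prod GL_{N_j}(D)$, and put $\Pi_{\mathfrak t}=\Ind_{\bar P}(\boxtimes_j\cG_{N_j}^{\Theta_j})$.

\begin{theorem}\label{T:all}
There is an isomorphism $\cG_N\cong\bigoplus_{\mathfrak t}\Pi_{\mathfrak t}$ over $R$.
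\end{theorem}
\begin{proof}
Let $\mathbf r_{\mathfrak t}$ be the Jacquet functor for $\bar P$, followed by the projections onto the $\Theta_j$-parts. It is exact. The Jacquet module of $\cG_N$ is $\boxtimes_j\cG_{N_j}$ \cite[Theorem 2.2]{BH}. The proof there, that only the open double coset $U\bar P$ contributes, is valid over $R$. Frobenius reciprocity gives maps $\cG_N\to\Pi_{\mathfrak t}$.

Over $\C$, the Bernstein components are partitioned according to $\mathfrak t$. By the geometric lemma, $\mathbf r_{\mathfrak t}$ is an equivalence on the part belonging to $\mathfrak t$, with inverse $\Ind_{\bar P}$, and it kills the other parts. So the theorem holds over $\C$. All our modules are torsion-free. Hence we have an injection $\cG_N\to\bigoplus\Pi_{\mathfrak t}$ over $R$. For the same reason $\mathbf r_{\mathfrak t}(\Pi_{\mathfrak t'})=0$ for $\mathfrak t'\neq\mathfrak t$, and the surjection $\mathbf r_{\mathfrak t}(\Pi_{\mathfrak t})\to\boxtimes_j\cG_{N_j}^{\Theta_j}$ is bijective.

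An open pro-$p$ subgroup has fixed vectors in only finitely many $\Pi_{\mathfrak t}$. So it suffices to show that $\cG_N$ maps onto every finite partial sum. The cokernel is killed by every $\mathbf r_{\mathfrak t}$. It is finitely generated, because second adjointness holds over $R$ \cite{DHKM}, so that parabolic induction preserves finitely generated projective modules. If the cokernel is non-zero, it has a simple quotient $\pi$. This is an irreducible representation over $\overline{\mathbb Q}$ or over some $\overline{\mathbb F}_\ell$, and it is a quotient of some $\Pi_{\mathfrak t}$. By second adjointness and Frobenius reciprocity, $\pi$ embeds in a product of irreducible representations $\pi_j\in\mathfrak R^{\Theta_j}$. Their cuspidal supports have no inertial class in common. Such a product is irreducible and independent of the order of the factors \cite[\S5]{MS1}. Thus $\mathbf r_{\mathfrak t}(\pi)\neq0$, a contradiction.
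\end{proof}

\begin{example}\label{Ex}
Let $q$ be the order of the residue field of $F$.

(1) Suppose that $\beta$ is minimal, of valuation $-a/b$, and that $E/F$ is totally ramified of degree $b$. The determinant in \eqref{E:T} splits into $g$ cycles, and the $q$-binomial theorem gives
\[
P_\Theta(z)=\sum_{k=0}^g(-1)^kq^{d'(ad'-1)k(g-k)/2}\binom gk_{q^{d'}}z^{d'k}.
\]
For $d=b=2$ and $a=1$ this is $1-(q+1)z+z^2$. So for $GL_2(D)$,
\[
\cG_2^\Theta\cong\ind_J^{G_2}(\kappa\otimes\Gamma_{(2)})^{\oplus(q^2+2q-1)}\oplus\ind_J^{G_2}(\kappa\otimes\Gamma_{(1,1)}).
\]

(2) Let $d=2$, and let $E/F$ be totally ramified of degree $4$, with jumps $a_1/2>a_2/4$ where $a_1$ and $a_2$ are odd. This is wild if $p=2$. Then $P_\Theta=1-wz+z^2$, where $w=(q+1)^2q^{a_1-1}-(q+1)q^{(a_2-1)/2}$.

(3) Let $\pi\in\mathfrak R^\Theta(G_m)$ be irreducible and cuspidal, over an algebraically closed field of characteristic other than $p$. Then $\bK(\pi)$ is a sum of, say, $v$ irreducible cuspidal representations \cite[\S5]{MS2}. Hence $\dim\pi_{U,\psi}=v(\alpha_1^m+\dots+\alpha_g^m)$.
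\end{example}

\section{Bernstein-Zelevinsky derivatives}

\subsection{Hecke algebras}
In this subsection the coefficients are complex. Let $\delta$, $u$, $v$, $\alpha_\delta$ and $\rho_n$ be as in Theorem \ref{T:main2}, and let $\mathfrak s_n$ be the inertial class. The algebra $\cH_n$ has generators $T_j$ with $(T_j+1)(T_j-q_\delta)=0$, and $\sgn$ sends each of them to $-1$. For a Young subgroup $S_\lambda$, let $\cH_{S_\lambda}$ be the corresponding finite subalgebra.

Write $\mathbf I(\tau)=\ind_J^{G_{un}}(\kappa\otimes\tau)$. We recall the following from \cite[Chapters 5 and 7]{BK}, \cite{SZ}, \cite[III]{Se} and \cite[\S5]{MS2}. The functor $\bK$ commutes with Jacquet functors. There are cuspidal representations $\sigma_1,\dots,\sigma_v$ of $GL_u(\bk)$, forming one Galois orbit over the residue field of $E$, with the following properties.
\begin{itemize}
\item For irreducible $\tau$, $\mathbf I(\tau)$ lies in the component $\mathfrak s_n$ if the cuspidal support of $\tau$ consists of representations $\sigma_j$. Otherwise its $\mathfrak s_n$-part is zero.
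\item $\mathbf I(\sigma_1\times\dots\times\sigma_1)$ is the representation compactly induced from $\rho_n$, and $\cH_{S_n}$ is the Hecke algebra of $\sigma_1\times\dots\times\sigma_1$. Thus $\mathbf I(\St(\sigma_1,\lambda))_{\rho_n}\cong\cH_n\otimes_{\cH_{S_\lambda}}\sgn$.
\end{itemize}

\begin{theorem}\label{T:hecke}
We have $(\cG_{unr}\otimes\C)_{\rho_n}\cong\bigoplus_{\lambda\vdash n}(\cH_n\otimes_{\cH_{S_\lambda}}\sgn)^{\oplus\mm_\lambda(\alpha_\delta)}$.
\end{theorem}
\begin{proof}
Since $\bK$ commutes with Jacquet functors, $\Hom(\mathbf I(\tau_1\times\tau_2),\pi)$ is the multiplicity space of $(\kappa_1\otimes\tau_1)\boxtimes(\kappa_2\otimes\tau_2)$ in a Jacquet module of $\pi$, where $\kappa_1$ and $\kappa_2$ are $\beta$-extensions. Conjugation by a uniformizer of $D_l$ in the second factor fixes $\kappa_2$, and it acts on $\bk$ by a generator of the Galois group. So $\mathbf I(\tau_1\times\tau_2)$ is unchanged when $\tau_2$ is replaced by a Galois conjugate.

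In the ring of characters of all the groups $GL_m(\bk)$,
\[
\sum_\lambda\mm_\lambda(\alpha)\Gamma_\lambda=\prod_{i=1}^g\sum_{k\geq0}\alpha_i^k\Gamma_{(k)}.
\]
The part with cuspidal support in $\{\sigma_1,\dots,\sigma_v\}$ is $\prod_i\prod_j\sum_k\alpha_i^{uk}\St(\sigma_j,k)$. Replacing every $\sigma_j$ by $\sigma_1$ gives $\sum_\lambda\mm_\lambda(\alpha_\delta)\St(\sigma_1,\lambda)$. Now apply Theorem \ref{T:GG}.
\end{proof}

\subsection{Derivatives}
For a representation $\pi$ of $GL_N(D)$, let $\mathbf r_j(\pi)$ be its normalized Jacquet module for $GL_{N-j}(D)\times GL_j(D)$. The derivative $\pi^{(j)}$ is the space of $(U,\psi)$-coinvariants of $\mathbf r_j(\pi)$ for the second factor. For $\lambda\vdash i$, let $\mathbf S_\lambda\in\cH_n$ be the sign projector of $\cH_{S_\lambda}$, placed in the second factor of $\cH_{n-i}\otimes\cH_i\subset\cH_n$.

\begin{theorem}\label{T:BZ}
{\rm(1)} Let $\pi\in\mathfrak R^\Theta(G_m)$, with coefficients in $R$. Then $\pi^{(j)}=0$ unless $r$ divides $j$, and there is a functorial isomorphism of $G_{m-i}$-modules
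\[
\pi^{(ri)}\cong\bigoplus_{\lambda\vdash i}\Hom_J(\kappa\otimes\Gamma_\lambda,\mathbf r_{ri}(\pi))^{\oplus\mm_\lambda(\alpha)},
\]
where $J$ and $\kappa$ are those of $G_i$.

{\rm(2)} Let $\pi$ be any smooth complex representation in the component $\mathfrak s_n$. There is a functorial isomorphism of $\cH_{n-i}$-modules
\[
(\pi^{(rui)})_{\rho_{n-i}}\cong\bigoplus_{\lambda\vdash i}\mathbf S_\lambda(\pi_{\rho_n})^{\oplus\mm_\lambda(\alpha_\delta)}.
\]
\end{theorem}
\begin{proof}
The module $\mathbf r_j(\pi)$ is zero unless $r$ divides $j$, and then it lies in $\mathfrak R^\Theta$ for each factor. Indeed, it suffices to check this for the torsion-free generator $\ind_{H^1}^{G_m}\theta$, and hence over $\C$, where it follows from the description by cuspidal supports. The isomorphisms of Theorem \ref{T:GG} are functorial, so they commute with the first factor of the Levi subgroup. This gives (1). For (2), use Theorem \ref{T:hecke} in the same way, together with the isomorphism $\pi_{\rho_n}\cong\mathbf r_{rui}(\pi)_{\rho_{n-i}\boxtimes\rho_i}$ of $\cH_{n-i}\otimes\cH_i$-modules \cite[\S7]{BK2}.
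\end{proof}

\section{Appendix: A determinant identity}

This appendix proves the combinatorial statement used in Section \ref{S:dim}. Let $B=GL_n(E)$, where $E$ is now any local field with value group $\Z$ and residue field of order $q$. Let $t=a/b>0$, let $f\geq1$, and let $\Psi$ be attached to $T_{q,t,f}$. A point $y\in\R^n$ determines a multiset $\nu$ in $\R/\Z$, and $F_h(y,t)$ depends only on $\nu$. We denote it by $F_h(\nu)$.

\begin{proposition}\label{P:det}
Consider the functions on multisets of size $kbf$ that are supported on unions of cosets of $b^{-1}\Z/\Z$ with multiplicities divisible by $f$, and that depend there only on the unordered multiplicities. The map $h\mapsto F_{\Psi(h)}$ is a bijection from the degree $k$ part of $\Lambda$ onto this space. In particular, $h\mapsto F_h$ is injective when $t$ is an integer.
\end{proposition}

The last statement is the case $b=f=1$, where $\Psi$ is the identity.

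\subsection{A twisted algebra}
For $u,v\in\R/\Z$, let $\langle u,v\rangle$ be the number of points of $v-u+\Z$ in $[0,t]$. Extend this bilinearly to multisets. Then
\[
[\nu]:=[B(y):B(y,t+)]=q^{\langle\nu,\nu\rangle}\prod_u\prod_{j=1}^{\nu(u)}(1-q^{-j}).
\]
Let $\mathcal T$ be the algebra of formal sums of symbols $x^\nu$, with $x^\nu x^{\nu'}=q^{-\langle\nu,\nu'\rangle}x^{\nu+\nu'}$. Put
\[
\iota(h)=\sum_\nu F_h(\nu)x^\nu/[\nu].
\]
The map $\iota:\Lambda\to\mathcal T$ is a ring homomorphism, by Mackey's formula. Indeed, for a maximal parabolic subgroup $P$, the double cosets $P\backslash B/B(y)$ correspond to decompositions $\nu=\nu'+\nu''$. For each of them, the image of $P\cap B(y)$ in $B(y)/B(y,t+)$ has order $[\nu'][\nu'']q^{\langle\nu',\nu''\rangle}$.

For $c\in[0,1/b)$, let $X_c=x^\nu$, where $\nu$ is the coset $c+b^{-1}\Z/\Z$. The pairing of two such cosets is $ab$ if they are distinct and $ab+b$ if they are equal. So the $X_c$ commute. Proposition \ref{P:det} is then equivalent to the statement that $\iota\Psi$ is an isomorphism of $\Lambda$ onto the symmetric functions in the $X_c^f$.

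Define $v_0=1$ and $v_1,v_2,\ldots\in\Lambda$ by requiring $A_n(\epsilon_n)=0$ for $n\geq1$, where
\[
A_n(\epsilon)=\sum_{j=0}^nq^{t(n-j)^2/2+\epsilon(n-j)}I_{n-j}v_j.
\]

\begin{lemma}\label{L:elem}
There is a constant $C\neq0$ such that $\sum_k\iota(A_{kb}(1))w^k=\prod_c(1+CX_cw)$.
\end{lemma}
\begin{proof}
\emph{A recursion.} For $s\in\R$, put $\ell_s(\nu)=\sum_{u\in\nu}\lceil s-u\rceil$, using representatives $u\in[0,1)$. Put
\[
\varphi_n(s)=\sum_{|\nu|=n}q^{\ell_s(\nu)}x^\nu/[\nu].
\]
For integral $s$ we have $\varphi_n(s)=q^{sn}\iota(I_n)$. When $s$ passes a real number $u$, the exponent $\ell_s(\nu)$ increases by $\nu(u)$. For $\nu=\nu'+u$, the definitions give
\begin{gather*}
(q^{\nu(u)}-1)x^\nu/[\nu]=q^{\nu(u)-\langle\nu,u\rangle}x^ux^{\nu'}/[\nu'],\\
\ell_u(\nu)+\nu(u)-\langle\nu,u\rangle=\ell_{u-t}(\nu)=\ell_{u-t}(\nu')+\lfloor u\rfloor-\lfloor t\rfloor.
\end{gather*}
Therefore, for $s\leq s'$,
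\begin{equation}\label{E:rec}
\varphi_n(s')-\varphi_n(s)=\sum_{s\leq u<s'}q^{\lfloor u\rfloor-\lfloor t\rfloor}x^u\varphi_{n-1}(u-t).
\end{equation}
The functions $\xi_n(s)=\sum_jq^{tj^2/2}\varphi_{n-j}(s)\iota(v_j)$ satisfy the same recursion. If $nt+\epsilon$ is an integer, then $\xi_n(nt+\epsilon)=q^{tn^2/2}\iota(A_n(\epsilon))$. So $\xi_0=1$, and $\xi_n(nt+\epsilon_n)=0$ for $n\geq1$. Let $N=kb$. Iterating \eqref{E:rec} gives
\begin{equation}\label{E:sum}
q^{tN^2/2}\iota(A_N(1))=\sum\Big(\prod_{n=1}^N\varsigma_nq^{\lfloor u_n\rfloor-\lfloor t\rfloor}\Big)x^{u_N}\cdots x^{u_1},\qquad u_n=s_n+nt.
\end{equation}
The sum is over $s_1,\dots,s_N\in[0,1)$ such that each $n<N$ satisfies either
\[
\epsilon_n\leq s_n<s_{n+1}\quad(\varsigma_n=1)\qquad\text{or}\qquad s_{n+1}\leq s_n<\epsilon_n\quad(\varsigma_n=-1),
\]
and $\varsigma_N=1$.

\emph{The support.} In each term, $\lfloor u_n\rfloor=\lfloor u_{n+1}-t\rfloor$ for $n<N$. Hence $\sum_n(\lfloor u_n\rfloor-\lfloor u_n-t\rfloor)=Nt$. That is, the multiset $\nu=\{u_n\}$ has exactly $Nt$ lifts in $[0,t)$. Elements of $\iota(\Lambda)$ are invariant under rotations of $\R/\Z$. So if $x^\nu$ has a non-zero coefficient in \eqref{E:sum}, then $\nu$ has $Nt$ lifts in every interval $[s,s+t)$. It follows that $\nu$ is invariant under translation by $t$.

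\emph{The coefficients.} Consider a term of \eqref{E:sum} whose multiset is invariant under translation by $t$. Let $\phi$ be the function of period $1$ that equals $|u|-u^2$ on $[-1,1]$. Put $s_{N+1}=s_1$. Then
\begin{align*}
0=\sum_n\big(\phi(u_n-t)-\phi(u_n)\big)&=\sum_n\big(\phi(s_{n+1}-\epsilon_n)-\phi(s_n-\epsilon_n)\big)\\
&=\sum_n(\varsigma_n-1+2\epsilon_n)(s_{n+1}-s_n).
\end{align*}
Every summand in the last sum is non-negative, so all of them vanish. If $b\nmid n$, then $0<\epsilon_n<1$, and this forces $s_{n+1}=s_n<\epsilon_n$. If $b\mid n$ and $n<N$, then $\epsilon_n=0$ and $s_n<s_{n+1}$. So the $s_n$ are constant on $k$ consecutive blocks of length $b$, with values $0\leq c_0<\dots<c_{k-1}<1/b$. Conversely, every such sequence occurs. Block $j$ contributes $C'q^{jab}X_{c_j}$, where $C'\neq0$ depends only on $q$, $a$ and $b$. Since $tN^2/2=abk^2/2$, the lemma follows with $C=C'q^{-ab/2}$.
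\end{proof}

\subsection{Proof of Proposition \ref{P:det}}
Let $\mathsf A(z)$ be the matrix in \eqref{E:T} with $c_n=I_n$, and write $\det\mathsf A(z)=\Delta(z^b)$. Let $\mathsf A'(z)$ be the same matrix with $\epsilon_0=0$ replaced by $1$. After a cyclic shift of the indices, the parameters of $\mathsf A'$ become $\epsilon_i+1/b$. Hence $\det\mathsf A'(z)=\Delta(qz^b)$.

Let $\mathsf v$ be the column with entries $\sum_{n\equiv j}v_nz^n$. By the definition of the $v_n$, $\mathsf A\mathsf v$ is the basis vector of index $0$, and $\mathsf A'\mathsf v$ is that vector multiplied by $\sum_kA_{kb}(1)z^{kb}$. Cramer's rule and Lemma \ref{L:elem} give
\[
\iota\big(\Delta(qw)/\Delta(w)\big)=\prod_c(1+CX_cw).
\]
Taking logarithms, we obtain
\[
\iota\Big(\log\prod_{\zeta^f=1}\Delta(\zeta w)\Big)=-\sum_{j\geq1}\frac{(-Cw)^{fj}}{j(q^{fj}-1)}\sum_cX_c^{fj}.
\]
The coefficients of the product on the left are non-zero multiples of the $\Psi(I_k)$. The power sums on the right freely generate the symmetric functions in the $X_c^f$. Hence so do the $\iota\Psi(I_k)$. \qed

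\end{document}
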